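\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\calF}{{\cal F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{{\mathbf E}}

\begin{document}

\title{An Elementary Proof of the Existence of $\varepsilon$-Equilibria in Two-Player Dynkin Games in Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Laraki and Solan that two-player non-zero-sum Dynkin games with right-continuous payoffs have $\ep$-equilibria in simple randomized stopping times. The proof uses neither the value of zero-sum games nor martingale theory. It also yields non-randomized $\ep$-equilibria under a weaker condition than theirs.
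\end{abstract}

\section{Introduction}

In a Dynkin game (Dynkin, 1969) each player decides when to stop, and the payoffs are determined by who stops first and when. Wars of attrition (Hendricks, Weiss and Wilson, 1988), pre-emption games (Fudenberg and Tirole, 1985) and game options (Kifer, 2000) are examples.

For zero-sum games in continuous time, the value was obtained by Lepeltier and Maingueneau (1984) when the payoff processes are ordered, and by Laraki and Solan (2005), using randomization, when they are not. For two-player non-zero-sum games, $\ep$-equilibria were obtained by Shmaya and Solan (2004) in discrete time and by Laraki and Solan (2013) in continuous time. The last result does not extend to three players (Laraki, Solan and Vieille, 2005). Its proof rests on the zero-sum theory. It needs the existence of the conditional values of two auxiliary games, the right continuity and the submartingale property of the value processes, their behavior at infinity, and $\ep$-optimal punishment strategies.

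Here we prove the theorem of Laraki and Solan (2013) using only basic properties of stopping times and bounded convergence. Until the first time at which some player prefers leading to following, the game is a war of attrition. At that time the players can end the game in a way that is read off a five-line table. In the war of attrition they take turns choosing approximate best replies, each time only bringing the end of the game forward. By right continuity the gain from one more turn tends to zero, so that an $\ep$-equilibrium is reached after finitely many turns. The existence of the value in zero-sum games becomes a corollary.

The closest earlier work is that of Hamad\`ene and Zhang (2010). The decreasing scheme of alternating replies in Section~\ref{sec war} is theirs, including the auxiliary payoff and the device that prevents ties. They build exact best replies from Snell envelopes and show that the limit of the scheme is a $0$-equilibrium, under assumptions on the order of the payoffs and on their jumps. The scheme was extended to many players by Hamad\`ene and Hassani (2014), and was run in discrete time with $\ep$-optimal replies by Hamad\`ene, Hassani and Morlais (2022), again with Snell envelopes and a passage to the limit. We depart from these papers in two ways. A pathwise identity replaces the Snell envelope (Lemma~\ref{lemma regret}), and the scheme is halted after finitely many steps, so its limit need not be analyzed (Lemma~\ref{lemma gain}).

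The ingredients of Section~\ref{sec general} also have precedents. Cutting the game when a first-mover advantage appears is done by Laraki and Solan (2005) for zero-sum games, and is familiar in the study of pre-emption (see, e.g., Riedel and Steg, 2017, and Steg, 2015). Our table is a variant of the case analyses of Laraki, Solan and Vieille (2005) and Laraki and Solan (2013), in which no punishment strategy from a zero-sum game is needed.

Section~\ref{sec model} contains the model and the statements. Section~\ref{sec war} treats the war of attrition, and Section~\ref{sec general} deduces the theorems. Unbounded payoffs are covered in Appendix~\ref{appendix}.

\section{Model and Results}
\label{sec model}

Fix a probability space $(\Omega,\mathcal{A},P)$ with a complete and right-continuous filtration $(\calF_t)_{t\geq 0}$. Stopping times take values in $[0,\infty]$. The data of the game are uniformly bounded, adapted, right-continuous processes $(X_i,Y_i,Z_i)_{i=1,2}$ and bounded $\calF_\infty$-measurable random variables $(\xi_i)_{i=1,2}$. After a modification on a null set, all paths are right continuous.

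Player $i$ receives $X_i$ if player 1 is the first to stop, $Y_i$ if player 2 is the first, $Z_i$ if they stop together, and $\xi_i$ if neither stops. To treat the players symmetrically, we always write $j=3-i$, and we denote the payoffs of player $i$ as the \emph{leader} and as the \emph{follower} by $L_i$ and $F_i$:
\[ L_1:=X_1,\qquad F_1:=Y_1,\qquad L_2:=Y_2,\qquad F_2:=X_2. \]
In every payoff function the player's own choice is listed first.

\begin{definition}
In the \emph{Dynkin game} with these data, if player $i$ chooses the stopping time $\lambda$ and player $j$ chooses the stopping time $\tau$, the realized payoff of player $i$ is
\[
\pi_i(\lambda,\tau):=
\begin{cases}
L_i(\lambda) & \text{if } \lambda<\tau,\\
F_i(\tau) & \text{if } \tau<\lambda,\\
Z_i(\tau) & \text{if } \lambda=\tau<\infty,\\
\xi_i & \text{if } \lambda=\tau=\infty.
\end{cases}
\]
\end{definition}

\begin{definition}
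A \emph{randomized stopping time} is a measurable map $\varphi\colon[0,1]\times\Omega\to[0,\infty]$ each of whose sections $\varphi(r):=\varphi(r,\cdot)$ is a stopping time. It is \emph{simple} if $\varphi(r)=\mu+rD$, where $\mu$ is a stopping time (the \emph{basis}) and $D\geq 0$ is $\calF_\mu$-measurable (the \emph{delay}).
\end{definition}

The players draw their parameters uniformly and independently, so the expected payoff of player $i$ is
\[ \gamma_i(\varphi_i,\varphi_j):=\int_0^1\!\!\int_0^1 \E\bigl[\pi_i(\varphi_i(r),\varphi_j(s))\bigr]\,dr\,ds. \]

\begin{definition}
The pair $(\varphi_1,\varphi_2)$ is an \emph{$\ep$-equilibrium} if $\gamma_i(\psi,\varphi_j)\leq\gamma_i(\varphi_i,\varphi_j)+\ep$ for $i=1,2$ and every randomized stopping time $\psi$.
\end{definition}

Since $\gamma_i(\psi,\varphi_j)$ is an average of the numbers $\gamma_i(\psi(r),\varphi_j)$, only non-randomized deviations have to be checked. We prove the following two theorems.

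\begin{theorem}[Laraki and Solan, 2013]
\label{theorem1}
For every $\ep>0$ the game has an $\ep$-equilibrium in simple randomized stopping times. The delays can be taken smaller than any prescribed positive number.
\end{theorem}

\begin{theorem}
\label{theorem2}
If $Z_i(t)\leq\max\{X_i(t),Y_i(t)\}$ for $i=1,2$ and all $t\geq0$, then for every $\ep>0$ the game has an $\ep$-equilibrium in non-randomized stopping times.
\end{theorem}

Laraki and Solan (2013) reach the conclusion of Theorem~\ref{theorem2} under the stronger assumption that $Z_i(t)$ lies between $X_i(t)$ and $Y_i(t)$.

We will use one standard fact about stopping times $\lambda$ and $\tau$. Suppose that $A\in\calF_\lambda$ and that $\lambda\leq\tau$ on $A$. Then $A\in\calF_\tau$, because $A\cap\{\tau\leq t\}=A\cap\{\lambda\leq t\}\cap\{\tau\leq t\}$. Hence we may \emph{paste along $A$}: using one of $\lambda,\tau$ on $A$ and the other off $A$ gives a stopping time.

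\section{The War-of-Attrition Case}
\label{sec war}

In this section we fix $\ep>0$, bounded random variables $g_1,g_2$, and a stopping time $\theta$, possibly infinite, such that
\begin{equation}
\label{equ order}
L_i(t)\leq F_i(t)\qquad\text{for } i=1,2 \text{ and all } t<\theta.
\end{equation}
We study an auxiliary game with horizon $\theta$ and terminal payoffs $g_1,g_2$, in which a tie before $\theta$ makes both players followers. For stopping times $\lambda$ and $\tau$ with $\tau\leq\theta$, set
\[
u_i(\lambda,\tau):=
\begin{cases}
L_i(\lambda) & \text{if } \lambda<\tau,\\
F_i(\tau) & \text{if } \lambda\geq\tau \text{ and } \tau<\theta,\\
g_i & \text{if } \lambda\geq\tau=\theta.
\end{cases}
\]
The \emph{regret} of player $i$ from playing $\lambda$ against $\tau$ is
\[ R_i(\lambda,\tau):=\sup_{\lambda'}\E[u_i(\lambda',\tau)]-\E[u_i(\lambda,\tau)], \]
where $\lambda'$ ranges over all stopping times.

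Define stopping times $\tau_0,\tau_1,\tau_2,\dots$ as follows. Those with odd index belong to player 1, and those with even index belong to player 2. Start with $\tau_0=\tau_1=\theta$. At step $n\geq1$, the player $i$ who owns $\tau_{n-1}$ revises it. He picks any stopping time $\lambda_n$ with $R_i(\lambda_n,\tau_n)\leq 2^{-n}\ep$, and adopts it only where it ends the game earlier than before:
\[
\sigma_n:=\min\{\tau_{n-1},\tau_n\},\qquad
A_n:=\{\lambda_n<\sigma_n\},\qquad
\tau_{n+1}:=
\begin{cases}
\lambda_n & \text{on } A_n,\\
\tau_{n-1} & \text{off } A_n.
\end{cases}
\]
This is a pasting along $A_n\in\calF_{\lambda_n}$, so $\tau_{n+1}$ is a stopping time. At every point of $\Omega$,
\begin{equation}
\label{equ dichotomy}
\text{either}\quad \tau_{n+1}=\tau_{n-1}\quad\text{or}\quad \tau_{n+1}<\min\{\tau_{n-1},\tau_n\}.
\end{equation}
In particular $\tau_{n+1}\leq\tau_{n-1}\leq\theta$ and $\sigma_{n+1}\leq\sigma_n$. Also, by (\ref{equ dichotomy}), $\tau_{n+1}=\tau_n$ forces $\tau_{n-1}=\tau_n$, so by induction
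\begin{equation}
\label{equ ties}
\tau_{n-1}=\tau_n=\theta\quad\text{on }\{\tau_{n-1}=\tau_n\}.
\end{equation}

In the next two lemmas, $i$ is the player who moves at step $n$. The first says that little is lost by never postponing.

\begin{lemma}
\label{lemma regret}
For every $n\geq1$, the regret $\rho_n:=R_i(\tau_{n+1},\tau_n)$ is at most $\ep$.
\end{lemma}

\begin{proof}
Set $\rho_{-1}=\rho_0=0$. It suffices to prove that $\rho_n\leq 2^{-n}\ep+\rho_{n-2}$. As $R_i(\lambda_n,\tau_n)\leq2^{-n}\ep$, this will follow from
\[ \E[\Delta]\leq\rho_{n-2},\qquad\text{where }\ \Delta:=u_i(\lambda_n,\tau_n)-u_i(\tau_{n+1},\tau_n). \]
The space $\Omega$ is the disjoint union of $A_n$ and the two events
\[ B:=\{\tau_{n-1}<\tau_n,\ \tau_{n-1}\leq\lambda_n\},\qquad
C:=\{\tau_n\leq\tau_{n-1},\ \tau_n\leq\lambda_n\}. \]
On $A_n$ we have $\tau_{n+1}=\lambda_n$. On $C$ both $\lambda_n$ and $\tau_{n+1}=\tau_{n-1}$ are at least $\tau_n$. In both cases $\Delta=0$. If $n\leq2$, then $\tau_{n-1}=\theta$, so $B$ is empty and we are done.

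Let $n\geq3$. On $B$ we have $\tau_{n+1}=\tau_{n-1}$, and also $\tau_n=\tau_{n-2}$, by (\ref{equ dichotomy}) for step $n-1$. Let $\lambda'$ equal $\lambda_n$ on $B$ and $\tau_{n-1}$ off $B$. It is a stopping time, being a pasting along $B\in\calF_{\tau_{n-1}}$. The identity
\[ \Delta=u_i(\lambda',\tau_{n-2})-u_i(\tau_{n-1},\tau_{n-2}) \]
holds on $B$ by what we have just observed, and it holds off $B$ because both sides vanish there. Therefore $\E[\Delta]\leq R_i(\tau_{n-1},\tau_{n-2})=\rho_{n-2}$.
\end{proof}

\begin{lemma}
\label{lemma gain}
Let $G_n:=u_i(\tau_{n+1},\tau_n)-u_i(\tau_{n-1},\tau_n)$ be the gain made at step $n$. Then $\E[G_n^+]\to0$.
\end{lemma}

\begin{proof}
By bounded convergence it is enough to show that $G_n^+\to0$ at each $\omega\in\Omega$. If $\sigma_n=\theta$ for all $n$, then $\tau_n=\theta$ and $G_n=0$ for all $n$. Otherwise $\sigma_n<\theta$ for all large $n$, and $\sigma_n$ decreases to a finite limit.

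Consider such a large $n$. Off $A_n$ we have $G_n=0$. On $A_n$ we have $u_i(\tau_{n+1},\tau_n)=L_i(\sigma_{n+1})$, while $u_i(\tau_{n-1},\tau_n)$ is either $L_i(\sigma_n)$ or $F_i(\sigma_n)$, and so is at least $L_i(\sigma_n)$ by (\ref{equ order}). Hence
\[ G_n^+\leq|L_i(\sigma_{n+1})-L_i(\sigma_n)|, \]
which tends to $0$ because $L_1$ and $L_2$ are right continuous.
\end{proof}

Together the two lemmas solve the auxiliary game.

\begin{lemma}
\label{lemma war}
There are stopping times $\mu_1,\mu_2\leq\theta$ such that $\mu_1=\mu_2=\theta$ on $\{\mu_1=\mu_2\}$, and $R_i(\mu_i,\mu_j)\leq2\ep$ for $i=1,2$.
\end{lemma}

\begin{proof}
Choose $n\geq2$ with $\E[G_n]\leq\ep$. Let $i$ be the player who moves at step $n$, and set $\mu_i:=\tau_{n-1}$ and $\mu_j:=\tau_n$. The first assertion is (\ref{equ ties}). By Lemma~\ref{lemma regret}, $R_j(\mu_j,\mu_i)=\rho_{n-1}\leq\ep$ and $R_i(\mu_i,\mu_j)=\rho_n+\E[G_n]\leq2\ep$.
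\end{proof}

\section{The General Case}
\label{sec general}

We now turn to Theorems~\ref{theorem1} and~\ref{theorem2}. Fix $\ep>0$. The number $\delta\in(0,1)$ is a parameter that will be chosen last.

\bigskip\noindent\textbf{Part 1:} The horizon and the terminal payoffs.

Set
\[ \theta:=\inf\{t\geq0\colon L_1(t)>F_1(t)\ \text{ or }\ L_2(t)>F_2(t)\}. \]
By right continuity of the paths, $\{\theta<t\}$ is the union of the events $\{L_i(q)>F_i(q)\}$ over $i=1,2$ and rational $q\in[0,t)$. Since the filtration is right continuous, $\theta$ is a stopping time. It satisfies (\ref{equ order}).

On $\{\theta<\infty\}$, right continuity gives $L_i(\theta)\geq F_i(\theta)$ for at least one player. The five rows of Table 1 therefore partition $\{\theta<\infty\}$ into $\calF_\theta$-measurable events. On each of them the table defines delays $d_1,d_2$ and terminal payoffs $g_1,g_2$. On $\{\theta=\infty\}$ set $d_i:=0$ and $g_i:=\xi_i$.

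\[
\begin{array}{|l||c|c||c|c|}
\hline
\text{Event} & d_1 & d_2 & g_1 & g_2\\ \hline\hline
L_1\geq F_1,\ \ L_2<F_2 & \delta^2 & \delta & L_1 & F_2\\ \hline
L_1<F_1,\ \ L_2\geq F_2 & \delta & \delta^2 & F_1 & L_2\\ \hline
L_1\geq F_1,\ \ L_2\geq F_2,\ \ Z_2\leq F_2 & 0 & \delta & L_1 & F_2\\ \hline
L_1\geq F_1,\ \ L_2\geq F_2,\ \ Z_2>F_2,\ \ Z_1\leq F_1 & \delta & 0 & F_1 & L_2\\ \hline
L_1\geq F_1,\ \ L_2\geq F_2,\ \ Z_2>F_2,\ \ Z_1>F_1 & 0 & 0 & Z_1 & Z_2\\ \hline
\end{array}
\]
\centerline{Table 1: Play at time $\theta$. All processes are evaluated at $\theta$.}

\bigskip

Write $M_i:=\max\{L_i,F_i\}$. In every row, and for both players,
\begin{equation}
\label{equ table}
g_i=
\begin{cases}
M_i(\theta) & \text{if } d_j>0,\\
\max\{Z_i(\theta),F_i(\theta)\} & \text{if } d_j=0.
\end{cases}
\end{equation}
In words, each player gets the better of the two outcomes that the opponent leaves open to him.

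\bigskip\noindent\textbf{Part 2:} The strategies.

Let $\mu_1,\mu_2$ be given by Lemma~\ref{lemma war} for $\theta$, $g_1$ and $g_2$. They do not depend on $\delta$. Define
\[
\varphi_i^\delta(r):=\mu_i+rD_i,\qquad\text{where }\
D_i:=
\begin{cases}
\delta & \text{on }\{\mu_i<\theta\},\\
d_i & \text{on }\{\mu_i=\theta\}.
\end{cases}
\]
Since $d_i$ is $\calF_\theta$-measurable, $D_i$ is $\calF_{\mu_i}$-measurable. Thus $\varphi_i^\delta$ is a simple randomized stopping time with delay at most $\delta$.

\bigskip\noindent\textbf{Part 3:} The payoff when no player deviates.

We claim that for every $\omega\in\Omega$ and all $r,s\in(0,1]$,
\begin{equation}
\label{equ path}
\lim_{\delta\to0}\pi_i\bigl(\varphi_i^\delta(r),\varphi_j^\delta(s)\bigr)=u_i(\mu_i,\mu_j).
\end{equation}
\begin{itemize}
\item If $\mu_i<\mu_j$, then for small $\delta$ player $i$ stops first, at a time in $[\mu_i,\mu_i+\delta]$. His payoff tends to $L_i(\mu_i)=u_i(\mu_i,\mu_j)$.

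\item If $\mu_j<\mu_i$, then in the same way his payoff tends to $F_i(\mu_j)$. This equals $u_i(\mu_i,\mu_j)$ because $\mu_j<\theta$.

\item If $\mu_i=\mu_j$, then both equal $\theta$, and $u_i(\mu_i,\mu_j)=g_i$. When $\theta=\infty$, and in the last row of Table 1, the payoff is exactly $g_i$. In the other four rows, for small $\delta$ the player whose delay is $0$ or $\delta^2$ stops strictly first, at a time in $[\theta,\theta+\delta]$, so the payoff tends to $g_i$.
\end{itemize}

\bigskip\noindent\textbf{Part 4:} The payoff of a deviator.

Set
\[ w_i(\delta):=\sup_{0\leq t\leq\delta}M_i(\mu_j+t)-M_i(\mu_j)\quad\text{on }\{\mu_j<\infty\}, \]
and $w_i(\delta):=0$ elsewhere. This variable is non-negative and bounded. By right continuity it is measurable and tends to $0$ pointwise as $\delta\to0$. Let $\lambda$ be any stopping time. We claim that at every $\omega\in\Omega$,
\begin{equation}
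\label{equ deviation}
\pi_i\bigl(\lambda,\varphi_j^\delta(s)\bigr)\leq u_i(\lambda,\mu_j)+w_i(\delta)
\end{equation}
for all $s\in[0,1]$ with at most one exception, and with no exception if $Z_i\leq M_i$.
\begin{itemize}
\item If $\lambda<\mu_j$ or $\mu_j=\infty$, then the left-hand side equals $u_i(\lambda,\mu_j)$.

\item If $\lambda\geq\mu_j$, $\mu_j<\infty$ and $D_j=0$, then $\mu_j=\theta$ and $d_j=0$. The left-hand side is $Z_i(\theta)$ or $F_i(\theta)$, and by (\ref{equ table}) it is at most $g_i=u_i(\lambda,\mu_j)$.

\item If $\lambda\geq\mu_j$, $\mu_j<\infty$ and $D_j>0$, then $u_i(\lambda,\mu_j)=M_i(\mu_j)$. This follows from (\ref{equ order}) when $\mu_j<\theta$ and from (\ref{equ table}) when $\mu_j=\theta$. The game ends at some time $t\in[\mu_j,\mu_j+\delta]$. Unless there is a tie, player $i$ receives $L_i(t)$ or $F_i(t)$, which is at most $M_i(t)\leq M_i(\mu_j)+w_i(\delta)$. A tie means that $\lambda=\mu_j+sD_j$, which happens for at most one $s$. If $Z_i\leq M_i$, the same bound holds for a tie.
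\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theorem1}]
By (\ref{equ path}) and bounded convergence, for all sufficiently small $\delta$ and for $i=1,2$,
\[ \E[u_i(\mu_i,\mu_j)]\leq\gamma_i(\varphi_i^\delta,\varphi_j^\delta)+\ep
\qquad\text{and}\qquad \E[w_i(\delta)]\leq\ep. \]
Let $\lambda$ be a stopping time. Integrating (\ref{equ deviation}) over $s$ and $\omega$, and then applying Lemma~\ref{lemma war}, we get
\[ \gamma_i(\lambda,\varphi_j^\delta)\leq\E[u_i(\lambda,\mu_j)]+\ep
\leq\E[u_i(\mu_i,\mu_j)]+3\ep\leq\gamma_i(\varphi_i^\delta,\varphi_j^\delta)+4\ep. \]
So $(\varphi_1^\delta,\varphi_2^\delta)$ is a $4\ep$-equilibrium for all sufficiently small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem2}]
The assumption says that $Z_i\leq M_i$ for both players. Hence (\ref{equ path}) and (\ref{equ deviation}) both hold at $r=s=1$. The preceding proof, without the integration over $r$ and $s$, shows that the stopping times $\mu_1+D_1$ and $\mu_2+D_2$ form a $4\ep$-equilibrium for all sufficiently small $\delta$.
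\end{proof}

\appendix

\section{Payoffs of Class $\mathcal{D}$}
\label{appendix}

Laraki and Solan (2013) note that their results extend to payoff processes of class $\mathcal{D}$. The proof above extends as well. Suppose that $\xi_1,\xi_2$ are integrable, and that the values of the payoff processes at all stopping times (taken to be $0$ where the stopping time is infinite) form a uniformly integrable family.

Each of the variables $g_i$, $\pi_i(\lambda,\tau)$ and $u_i(\lambda,\tau)$ is dominated by $|\xi_i|$ plus a fixed number of absolute values of members of this family. These variables are therefore uniformly integrable, and the regrets are finite. By Fubini's theorem, uniform integrability persists when the parameters $r$ and $s$ are drawn at random. Bounded convergence can thus be replaced by Vitali's theorem in Lemma~\ref{lemma gain} and when (\ref{equ path}) is integrated.

The only other use of boundedness was to integrate $w_i(\delta)$. Let $H$ be the positive part of $\pi_i(\lambda,\varphi_j^\delta(s))-u_i(\lambda,\mu_j)$. By (\ref{equ deviation}), for every $K>0$ and almost every $(s,\omega)$,
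\[ H\leq\min\{w_i(\delta),K\}+H\,{\mathbf 1}_{\{H>K\}}. \]
Choose $K$ so that the last term has expectation at most $\ep/2$ for all $\lambda$, $s$ and $\delta$. For small $\delta$ the first term also has expectation at most $\ep/2$. This gives $\gamma_i(\lambda,\varphi_j^\delta)\leq\E[u_i(\lambda,\mu_j)]+\ep$ for every $\lambda$, which is all that was needed. For Theorem~\ref{theorem2}, argue in the same way with $s=1$.

\end{document}
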